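\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dc}{D^{\rm c}}
\newcommand{\Df}{D^{\rm f}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Invisibility and uniqueness for biharmonic waves]{Invisible inclusions and uniqueness in inverse scattering for the biharmonic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The far-field pattern of a flexural wave in a thin plate does not record the evanescent part of the wave. We study the effect of this loss for inhomogeneous isotropic Kirchhoff--Love plates whose bending stiffness, Poisson ratio and density are all unknown. Uniqueness is shown to fail. At any given wavenumber there are smooth inclusions of any prescribed shape that scatter no plane wave, and there are pairs of distinct plates whose far-field patterns agree at every wavenumber. On the other hand, the far-field patterns at one wavenumber always determine the clamped and free cavities lying outside the inhomogeneous region, together with their boundary conditions. If one of these cavities is clamped, however small it is, the same data determine all three coefficients of the plate.
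\end{abstract}

\maketitle

\section{Introduction}

Flexural waves are used to inspect thin elastic structures, and they are a standard testing ground for elastic cloaking \cite{FGE,Col}. Away from the scatterer, such a wave is the sum of a propagating part, which solves the Helmholtz equation, and an evanescent part, which solves the modified Helmholtz equation. Only the former reaches the far field. In acoustics, Rellich's lemma makes far-field and near-field data equivalent, and the uniqueness theory rests on this fact \cite{CK}. For plates the lemma recovers only half of the wave, and Dong and Li \cite{DL} single this out as a principal difficulty. The basic question is whether this is merely a technical obstacle or whether information about the scatterer is really lost.

For a cavity in a homogeneous plate, the known results are positive. The direct problem was analyzed in \cite{BH}, and uniqueness from near-field data was obtained in \cite{BR}. Uniqueness for a clamped cavity from far-field patterns at a fixed wavenumber is the first main result of \cite{DL}. It was also studied in \cite{WY}, where the far-field pattern is enlarged by an evanescent component. The factorization method of \cite{ZGWS} yields uniqueness if the wavenumber is not a transmission eigenvalue, and sampling methods for supported plates are treated in \cite{BCN}.

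Less is known about inhomogeneous plates. The direct problem for a variable density is studied in \cite{CHS}, and lower order perturbations of $\Delta^2$ are recovered from far-field patterns at high frequencies in \cite{TS}. At a fixed frequency, the general uniqueness theorems known to us use full Cauchy data, which include evanescent waves; see \cite{KLU,BKP} for lower order perturbations. The recovery of stiffness and Poisson ratio from boundary data goes back to Ikehata \cite{Ik} and is addressed in \cite{BG}. In the static case it is equivalent to the inverse problem of planar elasticity, for which we refer to \cite{KMW,IY}.

There is also a large literature on invisibility in plates. Transformation cloaks are anisotropic, and their exact versions require in-plane prestress \cite{FGE,Col}. Other designs reduce the scattered field without cancelling it; see, for example, \cite{MMB}. In acoustics with two unknown coefficients, the Liouville substitution $u\mapsto gu$ produces exactly invisible inclusions at one frequency (cf.\ \cite{AL}). These are invisible in the near field too, and a second frequency reveals them \cite{Na}. For plates that substitution is not available on its own, since it creates a prestress.

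This work answers the above question for smooth isotropic Kirchhoff--Love plates without prestress. It has two main contributions.

\begin{enumerate}
\item \emph{Information is lost.} For every wavenumber and every bounded open set, there is an inclusion supported exactly on the closure of that set whose scattered field vanishes outside the set for all incident directions (Theorem \ref{invisible}). There are also distinct plates with the same far-field patterns at all wavenumbers (Theorem \ref{duality}). In both cases, Cauchy data distinguish the plates (Proposition \ref{calderon}).

\item \emph{One clamped cavity restores it.} The far-field patterns at any one wavenumber determine all clamped and free Lipschitz cavities outside an unknown inhomogeneous region, and the type of each (Theorem \ref{cavity}). If a clamped cavity is present, they also determine the stiffness, the Poisson ratio and the density (Theorem \ref{main}). The cavity need not be known in advance.
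\end{enumerate}

To our knowledge, these are the first exactly invisible isotropic inclusions for the plate equation, and the first global uniqueness theorem for a general inhomogeneous plate from far-field patterns at a fixed wavenumber. The far-field theorem of \cite{DL} is the special case of a clamped cavity in a plate known to be homogeneous.

Several ideas are borrowed. The construction of invisible inclusions combines the Liouville substitution with a factorization of the plate operator. The all-frequency example rests on the exchange of displacement and bending moment, which is classical for beams (cf.\ \cite{Go}). The cavities are found by a variant of the singular source method \cite{Is,KK}. Auxiliary scatterers are familiar from phaseless problems \cite{ZG}, where they serve a different purpose. The passage from Cauchy data to the coefficients relies on the theorem of Albin, Guillarmou, Tzou and Uhlmann \cite{AGTU}, which builds on Bukhgeim's method \cite{Bu}.

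The paper is organized as follows. Section 2 formulates the problem. Section 3 treats the direct problem and a reciprocity relation. Section 4 contains the nonuniqueness results, and Section 5 the uniqueness results. Section 6 lists some questions that remain open.

\section{Problem formulation}

Fix $\mu_0\in(0,2)$. A \emph{plate} is a triple $(B,\mu,\rho)$ of real $C^\infty$ functions on $\R^2$ such that
\[
0<\mu<2B,\qquad \rho>0,\qquad (B,\mu,\rho)=(1,\mu_0,1)\ \text{ outside a bounded set}.
\]
Here $B$ is the bending stiffness, $\rho$ is the mass per unit area, and $\nu=1-\mu/B\in(-1,1)$ is the Poisson ratio. We write
\[
\{u,v\}=u_{11}v_{22}+u_{22}v_{11}-2u_{12}v_{12}=\dv\big((\cof\nabla^2u)\nabla v\big),
\]
where subscripts denote derivatives and $\cof$ is the cofactor matrix. This bracket is a divergence, so it integrates to zero over $\R^2$ if one argument has compact support. At wavenumber $\kappa>0$, the displacement satisfies the Kirchhoff--Love equation
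\begin{equation}\label{plate}
Lu:=\Delta(B\Delta u)-\{\mu,u\}-\kappa^4\rho u=0 .
\end{equation}
Where the plate is homogeneous, $L$ reduces to
\[
L_0=\Delta^2-\kappa^4=PM,\qquad P:=\Delta+\kappa^2,\quad M:=\Delta-\kappa^2 .
\]

Let $\Omega$ be a bounded simply connected domain with smooth boundary. A \emph{scatterer} consists of a plate that equals $(1,\mu_0,1)$ outside $\Omega$ and a cavity $D=\Dc\cup\Df$. The clamped part $\Dc$ and the free part $\Df$ are bounded Lipschitz open sets, either of which may be empty. We assume that $\Omega$, $\Dc$ and $\Df$ have disjoint closures and that
\[
E:=\R^2\setminus\overline{D\cup\Omega}
\]
is connected.

Let $X$ be the space of functions in $H^2(\R^2\setminus\overline{\Df})$ that vanish in $\Dc$. Let $X_{\rm loc}$ consist of the functions $u$ with $\chi u\in X$ for all $\chi\in C_c^\infty(\R^2)$. The bending energy is the bilinear form
\[
\mathfrak b(u,v)=\int_{\R^2\setminus\overline D}\big(B\Delta u\Delta v-\mu\{u,v\}\big)\dd x .
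\]
Its integrand equals $B(\nu\Delta u\Delta v+(1-\nu)\nabla^2u:\nabla^2v)$, which is positive definite in the Hessians. A \emph{source} is an element of $X^*$ with bounded support; all pairings are bilinear. For a source $f$, we say that $u\in X_{\rm loc}$ solves $Lu=f$ if
\begin{equation}\label{weak}
\mathfrak b(u,v)-\kappa^4\int_{\R^2\setminus\overline D}\rho uv\dd x=\langle f,v\rangle
\end{equation}
for all $v\in X$ with bounded support. This includes the clamped conditions on $\partial\Dc$ and the free edge conditions on $\partial\Df$.

If $L_0v=0$ for large $|x|$, then $v=v_{\rm H}+v_{\rm M}$ there, with
\[
v_{\rm H}=-\frac{1}{2\kappa^2}Mv,\qquad v_{\rm M}=\frac1{2\kappa^2}Pv,\qquad Pv_{\rm H}=0,\qquad Mv_{\rm M}=0 .
\]
We call $v$ \emph{outgoing} if $v_{\rm H}$ satisfies the Sommerfeld radiation condition and $v_{\rm M}$ decays exponentially. In that case
\[
v(x)=\frac{\mathrm e^{\ii\kappa|x|}}{|x|^{1/2}}\Big(v^\infty(\hat x)+\mathcal O(|x|^{-1})\Big),\qquad \hat x=x/|x|\in\mathbb S^1 .
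\]
A \emph{total field} for the incident wave $u^i(x)=\mathrm e^{\ii\kappa d\cdot x}$, $d\in\mathbb S^1$, is a solution $u(\cdot,d)\in X_{\rm loc}$ of $Lu=0$ such that $u^s=u-u^i$ is outgoing. The far-field pattern of $u^s$ is denoted by $u^\infty(\hat x,d)$. The inverse problem is to recover the scatterer from $u^\infty$.

Throughout, $\Bb(z,r)$ is the open disc with center $z$ and radius $r$, $\Bb_r=\Bb(0,r)$, and $[\cdot,\cdot]$ is the commutator. We use the following form of unique continuation \cite{Ar}: a smooth vector function $Y$ that satisfies $|\Delta Y|\le C(|Y|+|\nabla Y|)$ locally in a connected open set, and vanishes in a nonempty open subset, vanishes identically. It applies to solutions of \eqref{plate} with $Y=(u,\nabla u,B\Delta u)$.

\section{Outgoing solutions and reciprocity}

The first lemma describes what a vanishing far-field pattern implies. Its second part says that a purely evanescent wave cannot satisfy the clamped conditions.

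\begin{lemma}\label{rellich}
Let $G$ be a connected open set that contains the exterior of a disc. Let $v$ be outgoing, with $L_0v=0$ in $G$ and $v^\infty=0$. Then $Mv=0$ in $G$. If, moreover, $G=E$, $v\in X_{\rm loc}$ and $\Dc\ne\emptyset$, then $v=0$ in $E$.
\end{lemma}

\begin{proof}
The function $Mv$ is a radiating solution of the Helmholtz equation in $G$ with zero far-field pattern. It vanishes by Rellich's lemma \cite{CK} and analyticity. In the second case, $v$ belongs to $H^2_{\rm loc}$ on the connected set $\R^2\setminus\overline{\Omega\cup\Df}$, and $Mv=0$ almost everywhere in this set. Hence $v$ is real analytic there. Since it vanishes in $\Dc$, it vanishes in $E$.
\end{proof}

Let $\mathcal T$ be the space of outgoing solutions of $Lv=0$, that is, of trapped modes.

\begin{lemma}\label{trapped}
Every $v\in\mathcal T$ satisfies $v^\infty=0$ and $Mv=0$ in $E$. In particular, $v$ decays exponentially and $\bar v\in\mathcal T$. If $\Dc\neq\emptyset$, then $\mathcal T=\{0\}$.
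\end{lemma}

\begin{proof}
Test \eqref{weak} with $\chi\bar v$, where $\chi$ is a real cutoff function equal to $1$ near $\overline{\Bb_r}$ and $r$ is large. The integrals over $\Bb_r$ are real. So is the integral of $\{v,\chi\bar v\}$ over $|x|>r$, because it equals $-\int_{\Bb_r}\{\tilde v,\bar{\tilde v}\}$ for any smooth extension $\tilde v$ of $v|_{|x|>r}$. Green's formula in $|x|>r$ then gives
\[
\operatorname{Im}\int_{|x|=r}\big(\Delta v\,\partial_r\bar v-\bar v\,\partial_r\Delta v\big)\dd s=0 .
\]
Since $\Delta v=\kappa^2(v_{\rm M}-v_{\rm H})$, the left side tends to $2\kappa^3\|v^\infty\|^2_{L^2(\mathbb S^1)}$ as $r\to\infty$. Thus $v^\infty=0$. The remaining assertions follow from Lemma \ref{rellich} and unique continuation into $\Omega$.
\end{proof}

The outgoing fundamental solution of $L_0$ is $\Phi_\kappa$, where
\[
\Phi_k(x)=\frac{\ii}{8k^2}\big(H_0^{(1)}(k|x|)-H_0^{(1)}(\ii k|x|)\big).
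\]
Put $c_\kappa=\mathrm e^{\ii\pi/4}/(2\kappa^2\sqrt{8\pi\kappa})$.

\begin{theorem}\label{direct}
For each source $f$ that annihilates $\mathcal T$, there is a unique outgoing solution $\mathcal Rf$ of $Lu=f$ with $\int\rho\,(\mathcal Rf)\,v\dd x=0$ for all $v\in\mathcal T$. On such sources supported in a fixed disc, $\mathcal R$ is linear and continuous into $X_{\rm loc}$. A total field exists for every $d$, its far-field pattern is uniquely determined, and
\begin{equation}\label{recip}
(\mathcal Rf)^\infty(-d)=c_\kappa\langle f,u(\cdot,d)\rangle .
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness of $\mathcal Rf$ follows from Lemma \ref{trapped}. For existence we use limiting absorption. Let $\chi\in C_c^\infty(\Bb_R)$ equal $1$ near a closed disc that contains $\overline{D\cup\Omega}$ and the support of $f$. For $0<\epsilon<1$, the Lax--Milgram theorem gives a solution $u_\epsilon\in X$ of \eqref{weak} with $\kappa^4$ replaced by $k^4=\kappa^4+\ii\epsilon$, where $k$ is the principal root. Testing with $v\in\mathcal T$ yields
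\begin{equation}\label{orth}
\int\rho u_\epsilon v\dd x=0 .
\end{equation}
We also have
\begin{equation}\label{rep}
(1-\chi)u_\epsilon=-\Phi_k*[\Delta^2,\chi]u_\epsilon .
\end{equation}
The kernels $\Phi_k$ are uniformly bounded and converge locally uniformly to $\Phi_\kappa$ as $\epsilon\to0$. Put $m_\epsilon=\|u_\epsilon\|_{L^2(\Bb_R\setminus\overline D)}$. By \eqref{rep} and interior elliptic estimates, $u_\epsilon$ and each of its derivatives are bounded by a multiple of $m_\epsilon$ in $|x|\ge R$. Testing with a cutoff function times $\bar u_\epsilon$ then gives
\[
\|u_\epsilon\|_{H^2(\Bb_r\setminus\overline D)}\le C_r(m_\epsilon+\|f\|_{X^*})\qquad\text{for every } r.
\]

Suppose that $m_\epsilon\to\infty$ along a sequence $\epsilon\to0$. A subsequence of $u_\epsilon/m_\epsilon$ converges weakly in $X_{\rm loc}$, and strongly in $L^2$ on bounded sets, to a nonzero solution $v$ of $Lv=0$. It is outgoing by \eqref{rep}, so $v\in\mathcal T$. Passing to the limit in \eqref{orth} with the exponentially decaying function $\bar v$ gives $\int\rho|v|^2=0$, a contradiction. Hence $m_\epsilon$ stays bounded, and the same compactness argument shows that $u_\epsilon$ converges weakly to the required solution $\mathcal Rf$. Continuity follows from the Banach--Steinhaus theorem. Since the form in \eqref{weak} is symmetric, we obtain in the limit $\langle f',\mathcal Rf\rangle=\langle f,\mathcal Rf'\rangle$.

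If $v$ is outgoing and $Lv=f$, then $(1-\chi)v=-\Phi_\kappa*[L_0,\chi]v$. The transpose of $[L_0,\chi]$ is $-[L_0,\chi]$, so the asymptotics of $\Phi_\kappa$ give
\begin{equation}\label{ff}
v^\infty(-d)=c_\kappa\langle f_d,v\rangle,\qquad f_d:=[L_0,\chi]u^i .
\end{equation}
In particular, $f_d$ annihilates $\mathcal T$, and $u=(1-\chi)u^i+\mathcal Rf_d$ is a total field. Two total fields differ by an element of $\mathcal T$, which changes neither $u^\infty$ nor $\langle f,u\rangle$. Finally, $\langle f,u\rangle=\langle f,\mathcal Rf_d\rangle=\langle f_d,\mathcal Rf\rangle$, and \eqref{ff} gives \eqref{recip}.
\end{proof}

\section{Nonuniqueness}

In this section $D=\emptyset$. For positive functions $a$ and $g$, consider the operator
\begin{equation}\label{fact}
L_{a,g}\,u=g\,(Pa-2\kappa^2)P(gu),
\end{equation}
in which $a$ acts by multiplication. It is formally symmetric, it equals $L_0$ where $a=g=1$, and it annihilates $u^i/g$. In general it is not of the form \eqref{plate}, because its second order part describes a prestress held in place by body forces. The following lemma shows how to remove this defect.

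\begin{lemma}\label{isplate}
Let $a>0$, $g>0$ and $\psi$ be real smooth functions that equal $1$ outside a disc $K$ and satisfy
\begin{equation}\label{system}
\nabla\psi=a\nabla g,\qquad aPg+P\psi=2\kappa^2g .
\end{equation}
Then there is a smooth function $\mu$, equal to $\mu_0$ outside $K$, such that $L_{a,g}$ is the operator \eqref{plate} with coefficients
\[
B=ag^2,\qquad \mu,\qquad \rho=\kappa^{-4}gP^2\psi .
\]
If $(a,g,\psi)\to(1,1,1)$ in $C^\infty$, then $(B,\mu,\rho)\to(1,\mu_0,1)$ in $C^\infty$.
\end{lemma}

\begin{proof}
The operator $L_{a,g}-\Delta B\Delta$ is real, formally symmetric, and of order at most three. Transposition changes the sign of a principal part of odd order, so the order is at most two, and
\[
L_{a,g}u=\Delta(B\Delta u)-\dv(N\nabla u)-\kappa^4\rho u
\]
for some function $\rho$ and some symmetric matrix field $N$ that vanishes outside $K$. Taking $u=1$ and using \eqref{system}, we find
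\[
-\kappa^4\rho=gP(aPg-2\kappa^2g)=-gP^2\psi .
\]
Next we take $u=x_j$. Since $[P,x_j]=2\partial_j$,
\begin{align*}
-(\dv N)_j=[L_{a,g},x_j]1&=2g\big(\partial_j(aPg)+P(a\partial_jg)-2\kappa^2\partial_jg\big)\\
&=2g\,\partial_j\big(aPg+P\psi-2\kappa^2g\big)=0 .
\end{align*}
Thus $N$ is symmetric and divergence free. Two applications of the Poincar\'e lemma give a function $\mu$ with $N=\cof\nabla^2\mu$. It is affine outside $K$, and we normalize it to equal $\mu_0$ there. Then $\dv(N\nabla u)=\{\mu,u\}$. The last assertion holds because $N$ is a differential polynomial in $a$ and $g$ that vanishes for $a=g=1$.
\end{proof}

\begin{lemma}\label{radial}
For every open disc $K$, there is a family $(a_t,g_t,\psi_t)$, defined for small $|t|$, that satisfies the hypotheses of Lemma \ref{isplate} and tends to $(1,1,1)$ in $C^\infty$ as $t\to0$. For small $t\neq0$, the set where $a_tg_t^2\neq1$ is dense in $K$.
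\end{lemma}

\begin{proof}
We may take $K=\Bb_R$ and look for functions of $r=|x|$. Let $\beta=\exp(-1/(R^2-r^2))$ for $r<R$, and $\beta=0$ otherwise. For small $s$ and $t$, put
\[
a=1+(s+tr^2)\beta .
\]
Given the first equation in \eqref{system}, the second is equivalent to
\begin{equation}\label{elliptic}
2\sqrt a\,\dv(\sqrt a\,\nabla g)=\kappa^2\big((2-a)g-\psi\big).
\end{equation}
For a third small parameter $c$, we solve
\begin{gather*}
g'(r)=\frac{\kappa^2}{2r\sqrt{a(r)}}\int_0^r\frac{(2-a)g-\psi}{\sqrt a}(\tau)\,\tau\dd\tau,\qquad \psi'=ag',\\
g(0)=1,\qquad\psi(0)=1+c .
\end{gather*}
After one integration, this is a linear Volterra system with bounded kernel. It has a unique solution, which depends smoothly on $(c,s,t)$ in $C^1$ on bounded intervals. Since $g'(r)=\mathcal O(r)$, equation \eqref{elliptic} holds weakly across the origin. Elliptic regularity for \eqref{elliptic}, alternated with $\nabla\psi=a\nabla g$, shows that $g$ and $\psi$ are smooth on $\R^2$, with local bounds on all derivatives that are uniform in the parameters. For $(c,s,t)=0$ the solution is $g=\psi=1$.

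We impose the two conditions
\[
\mathcal F_1:=\psi(R)-g(R)=c+\int_0^R(a-1)g'\dd r=0,\qquad \mathcal F_2:=g'(R)=0 .
\]
At $(c,s,t)=0$ we have $\partial_c\mathcal F_1=1$ and $\partial_s\mathcal F_1=0$. There also $\partial_s\psi=\partial_sg$, and therefore
\[
\partial_s\mathcal F_2=-\frac{\kappa^2}{2R}\int_0^R\beta(\tau)\,\tau\dd\tau\neq0 .
\]
The implicit function theorem gives smooth functions $c(t)$ and $s(t)$, vanishing at $t=0$, for which both conditions hold. For $r\geq R$ we have $a=1$, so $\psi-g$ is constant and hence zero. Then \eqref{elliptic} gives $(rg')'=0$, so $g=\psi=g(R)$ for $r\ge R$. The system \eqref{system} is linear in $(g,\psi)$, and we divide both functions by $g(R)$. This defines the family. Convergence in $C^\infty$ follows from convergence in $C^1$ and the uniform bounds.

Let a dot denote the $t$-derivative at $t=0$. Then $\dot a=(s'(0)+r^2)\beta\not\equiv0$, $\dot\psi=\dot g$, and $2\Delta\dot g=-\kappa^2\dot a$. If $\dot a+2\dot g$ vanished identically, the compactly supported function $\dot g$ would solve $\Delta\dot g=\kappa^2\dot g$. This would force $\dot g=\dot a=0$. Hence $a_tg_t^2\not\equiv1$ for small $t\ne0$. On $0<r<R$, the vector $(g,g',\psi)$ solves a linear ordinary differential system with analytic coefficients. Thus $a_tg_t^2$ is real analytic there, and the density assertion follows.
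\end{proof}

We can now construct the invisible inclusions.

\begin{theorem}\label{invisible}
Let $\kappa>0$, $m\in\mathbb N$ and $\epsilon>0$, and let $O\subset\R^2$ be a nonempty bounded open set. There is a plate with the following properties.
\begin{enumerate}
\item The support of $(B-1,\mu-\mu_0,\rho-1)$ is $\overline O$, and its $C^m$ norm is less than $\epsilon$.
\item There is a smooth function $g>0$, equal to $1$ outside $O$, such that for every $d\in\mathbb S^1$ the total field is unique and equals $u^i/g$.
\end{enumerate}
In particular, $u^s=0$ outside $O$, and $u^\infty(\hat x,d)=0$ for all $\hat x,d\in\mathbb S^1$.
\end{theorem}

\begin{proof}
Choose at most countably many disjoint open discs $K_j\subset O$ whose union is dense in $O$. Lemmas \ref{isplate} and \ref{radial} provide functions $(a_j,g_j,B_j,\mu_j,\rho_j)$ that equal $e=(1,1,1,\mu_0,1)$ outside $K_j$, with $B_j\ne1$ on a dense subset of $K_j$. We may take them within $2^{-j}\epsilon'$ of $e$ in $C^{m+j}$, where $\epsilon'>0$ is small. Then
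\[
(a,g,B,\mu,\rho)=e+\sum_j\big((a_j,g_j,B_j,\mu_j,\rho_j)-e\big)
\]
is smooth, $(B,\mu,\rho)$ is a plate with property (1), $g>0$, and $0<a<2$. The coefficients of $L$ and $L_{a,g}$ agree in every $K_j$ and outside $\overline O$. By continuity, $L=L_{a,g}$ on $\R^2$.

By \eqref{fact}, $L(u^i/g)=0$. Since $u^i/g-u^i$ has compact support, $u^i/g$ is a total field. To see that it is unique, let $v\in\mathcal T$ and put $h=(aP-2\kappa^2)(gv)$. Then $Ph=g^{-1}Lv=0$ in $\R^2$, and $h=Mv=0$ for large $|x|$ by Lemma \ref{trapped}. Hence $h=0$, that is,
\[
\Delta(gv)=\kappa^2(2/a-1)\,gv .
\]
As $2/a-1>0$ and $v$ decays exponentially, integration against $g\bar v$ gives $v=0$.
\end{proof}

Because $\epsilon$ is arbitrary, the Poisson ratio of the inclusion can be kept in any open range that contains the background value. The theorem shows that, without further assumptions on the coefficients, the far-field patterns at one wavenumber reveal neither the shape of an inclusion nor its presence.

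The next result shows that additional frequencies do not restore uniqueness.

\begin{theorem}\label{duality}
Suppose that $(B,\mu_0,\rho)$ is a plate and $\mu_0<2/\rho$. Then the plates $(B,\mu_0,\rho)$ and $(1/\rho,\mu_0,1/B)$ have the same far-field pattern for all $\kappa>0$ and all $\hat x,d\in\mathbb S^1$. They are distinct unless $B\rho\equiv1$.
\end{theorem}

\begin{proof}
The bracket in \eqref{plate} vanishes for constant $\mu$. Let $u$ be a total field of the first plate, and put $w=-\kappa^{-2}B\Delta u$. Then $\Delta w=-\kappa^2\rho u$, so
\[
\Delta(\rho^{-1}\Delta w)=-\kappa^2\Delta u=\kappa^4B^{-1}w .
\]
For large $|x|$ we have $w=u^i+u^s_{\rm H}-u^s_{\rm M}$. Thus $w$ is a total field of the second plate, with the same incident wave and the same far-field pattern as $u$.
\end{proof}

For example, take the usual penetrable medium $\Delta^2u-\kappa^4nu=0$, with $n$ smooth and $0<n<2/\mu_0$. At no frequency can its far field be distinguished from that of a plate with constant density and stiffness $1/n$.

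\section{Uniqueness}

We first recover the cavities, using only the propagating part of the waves. For $\varphi\in C_c^\infty(E)$, the source $M\varphi$ annihilates $\mathcal T$ by Lemma \ref{trapped}. Hence we may define
\[
I(\varphi)=\int\varphi\,M\mathcal R(M\varphi)\dd x .
\]
Fix a radial function $\varphi_0\geq0$ in $C_c^\infty(\Bb_1)$ with $\|\varphi_0\|_{L^2}=1$.

\begin{lemma}\label{indicator}
Let $x_*\in E\cup\partial D$, $c>0$ and $\epsilon_n\to0$. Suppose that $|z_n-x_*|\le\epsilon_n$ and $\Bb(z_n,c\epsilon_n)\subset E$, and put
\[
\varphi_n(x)=\frac1{c\epsilon_n}\varphi_0\Big(\frac{x-z_n}{c\epsilon_n}\Big).
\]
Then
\begin{align*}
\lim_{n\to\infty}\operatorname{Re}I(\varphi_n)&=1&&\text{if }x_*\in E,\\
\limsup_{n\to\infty}\operatorname{Re}I(\varphi_n)&<1&&\text{if }x_*\in\partial\Dc,\\
\liminf_{n\to\infty}\operatorname{Re}I(\varphi_n)&>1&&\text{if }x_*\in\partial\Df .
\end{align*}
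\end{lemma}

\begin{proof}
Let $U$ be a small disc centered at $x_*$ that is disjoint from $\overline\Omega$ and from each of the sets $\overline{\Dc}$, $\overline{\Df}$ not containing $x_*$. Let $\eta\in C_c^\infty(U)$ be real and equal to $1$ near $x_*$. We have $\|\varphi_n\|_{L^2}=1$ and $\varphi_n\rightharpoonup0$ in $L^2$, so $M\varphi_n\rightharpoonup0$ in $X^*$. By Theorem \ref{direct}, $v_n=\mathcal R(M\varphi_n)$ tends to zero weakly in $X_{\rm loc}$, and hence strongly in $H^1$ on bounded sets. Put $w_n=\eta v_n$.

Let $\psi_n$ be any sequence that is supported in $U$, is bounded in $X$, and tends to zero in $H^1$. In each term of $\mathfrak b(v_n,\eta\psi_n)-\mathfrak b(w_n,\psi_n)$, one of the two functions carries at most one derivative. Testing the equation for $v_n$ with $\eta\psi_n$ therefore gives
\begin{equation}\label{local}
\mathfrak b(w_n,\psi_n)=\int\varphi_n\Delta\psi_n\dd x+o(1).
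\end{equation}
Taking $\psi_n=\bar w_n$, we obtain
\begin{equation}\label{J}
J_n:=\mathfrak b(w_n,\bar w_n)=\operatorname{Re}\int\varphi_n\Delta w_n\dd x+o(1)=\operatorname{Re}I(\varphi_n)+o(1).
\end{equation}
If $x_*\in\partial D$, the Lipschitz condition provides $c_1>0$ and, for large $n$, points $p_n$ with $|p_n-x_*|\le\epsilon_n$ and $\Bb(p_n,c_1\epsilon_n)\subset D$.

\emph{Upper bounds.} Let $x_*\in E\cup\partial\Dc$. Then $w_n\in H^2(\R^2)$ has compact support and vanishes in $D$, so $J_n=\|\Delta w_n\|^2_{L^2}$. By \eqref{J}, $J_n\le J_n^{1/2}+o(1)$, and thus $\limsup J_n\le1$.

If $x_*\in\partial\Dc$, identify $\R^2$ with $\mathbb C$ and put $q_n(x)=\epsilon_n(x-p_n)^{-2}$. These functions are bounded in $L^2(\R^2\setminus D)$ and harmonic near the support of $w_n$. Hence $\int q_n\Delta w_n=0$. On the other hand, the mean value property gives
\[
\Big|\int q_n\varphi_n\dd x\Big|=|q_n(z_n)|\int\varphi_n\dd x\geq\frac c4\int\varphi_0\dd x .
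\]
So $\Delta w_n$ is orthogonal to $\bar q_n$ in $L^2(\R^2\setminus D)$, while the component of $\varphi_n$ along $\bar q_n$ has squared norm at least some $\delta\in(0,1)$ independent of $n$. Therefore $J_n\le(1-\delta)^{1/2}J_n^{1/2}+o(1)$, and $\limsup J_n\le1-\delta$.

\emph{Lower bounds.} Let $x_*\in E\cup\partial\Df$, and put
\[
\psi_n=\frac{\eta}{2\pi}\,\big(\log|\cdot|*\varphi_n\big).
\]
This sequence is admissible in \eqref{local}, and $\Delta\psi_n-\varphi_n\to0$ in $L^2(\R^2)$. Thus $\mathfrak b(w_n,\psi_n)\to1$. Moreover,
\[
\int_{\R^2}\big((\Delta\psi_n)^2-\mu_0\{\psi_n,\psi_n\}\big)\dd x=\|\Delta\psi_n\|_{L^2}^2\to1 .
\]
If $x_*\in E$, the left side equals $\mathfrak b(\psi_n,\psi_n)$, and the Cauchy--Schwarz inequality for $\mathfrak b$ gives $\liminf J_n\ge1$.

If $x_*\in\partial\Df$, we must subtract the integral over $\Df$, whose integrand is nonnegative. On $\Bb(p_n,c_1\epsilon_n)$ we have $\psi_n=(2\pi)^{-1}(\int\varphi_n)\log|x-z_n|$. There $|\nabla^2\psi_n|$ is bounded below by a positive multiple of $\epsilon_n^{-1}$, so this disc contributes at least some $\delta\in(0,1)$ independent of $n$. Hence $\mathfrak b(\psi_n,\psi_n)\le1-\delta+o(1)$, and $\liminf J_n\geq(1-\delta)^{-1}$.
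\end{proof}

From now on, we consider two scatterers with the same $\Omega$ and $\mu_0$, and distinguish the associated objects by an index $j=1,2$.

\begin{theorem}\label{cavity}
Suppose that, for one wavenumber $\kappa>0$,
\begin{equation}\label{data}
u_1^\infty(\hat x,d)=u_2^\infty(\hat x,d),\qquad\forall\,\hat x,d\in\mathbb S^1 .
\end{equation}
Then $\Dc_1=\Dc_2$ and $\Df_1=\Df_2$.
\end{theorem}

\begin{proof}
Let $G$ be the unbounded component of $E_1\cap E_2$. By Lemma \ref{rellich}, $Mu_1(\cdot,d)=Mu_2(\cdot,d)$ in $G$. For $\varphi\in C_c^\infty(G)$, formula \eqref{recip} gives
\[
\big(\mathcal R_j(M\varphi)\big)^\infty(-d)=c_\kappa\int\varphi\,Mu_j(\cdot,d)\dd x ,
\]
which does not depend on $j$. The difference $\mathcal R_1(M\varphi)-\mathcal R_2(M\varphi)$ solves $L_0v=0$ in $G$. A second application of Lemma \ref{rellich} yields
\begin{equation}\label{sameI}
I_1(\varphi)=I_2(\varphi),\qquad\forall\,\varphi\in C_c^\infty(G).
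\end{equation}

Suppose that $D_1\neq D_2$. Then some point $x_*\in\partial G$ belongs to exactly one of $\overline{D_1}$ and $\overline{D_2}$. Otherwise $\partial G\subset\overline\Omega\cup(\overline{D_1}\cap\overline{D_2})$, so $G$ would be open and closed in each of the connected sets $E_j$, and $E_1=G=E_2$. We may assume that $x_*\in\partial D_1\cap E_2$. Since $D_1$ is Lipschitz, $x_*$ has a neighborhood $U\subset E_2$ such that $U\setminus\overline{D_1}$ is connected. This set meets $G$, and so it is contained in $G$. Hence there are discs $\Bb(z_n,c\epsilon_n)\subset G$ as in Lemma \ref{indicator}. That lemma shows that $\operatorname{Re}I_2(\varphi_n)$ tends to $1$ while $\operatorname{Re}I_1(\varphi_n)$ does not, contrary to \eqref{sameI}.

Thus $D_1=D_2$ and $G=E_1=E_2$. By \eqref{sameI} and Lemma \ref{indicator}, no boundary point can be clamped for one scatterer and free for the other.
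\end{proof}

To recover the coefficients, we reduce the plate equation to a first order system. Let $\partial=(\partial_1-\ii\partial_2)/2$, $\bar\partial=(\partial_1+\ii\partial_2)/2$, and $\mathcal D=\diag(\bar\partial,\bar\partial,\partial,\partial)$. We use the following result. It is the proposition on $\bar\partial$-systems stated in the introduction of \cite{AGTU}, specialized to a planar domain and written with the two block rows interchanged.

\begin{theorem}[Albin, Guillarmou, Tzou and Uhlmann]\label{agtu}
Let $\Omega'\subset\R^2$ be a bounded domain with smooth boundary, and let $V_1,V_2\in C^\infty(\overline{\Omega'};\mathbb C^{4\times4})$. Suppose that the set
\[
\big\{Z|_{\partial\Omega'}:\ Z\in H^1(\Omega';\mathbb C^4),\ (\mathcal D+V_j)Z=0\big\}
\]
is the same for $j=1,2$. Then there are invertible $2\times2$ matrix functions $F$ and $\widetilde F$ of class $C^1(\overline{\Omega'})$, equal to the identity on $\partial\Omega'$, such that $S=\diag(F,\widetilde F)$ satisfies
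\begin{equation}\label{gauge}
S(\mathcal D+V_1)=(\mathcal D+V_2)S .
\end{equation}
\end{theorem}

The next proposition says that Cauchy data at one frequency determine a plate. It is a time-harmonic counterpart of the boundary value results cited in the introduction.

\begin{proposition}\label{calderon}
Let two plates equal $(1,\mu_0,1)$ outside $\Omega$, and let $\Omega'\supset\overline\Omega$ be a bounded domain with smooth boundary. Suppose that every solution of $L_1u=0$ in $\Omega'$ agrees in $\Omega'\setminus\overline\Omega$ with a solution of $L_2\tilde u=0$ in $\Omega'$, and conversely. Then $(B_1,\mu_1,\rho_1)=(B_2,\mu_2,\rho_2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the first order system.} Since $\Delta=4\partial\bar\partial$, every term of $L$ contains at most two derivatives $\partial$ and at most two derivatives $\bar\partial$. By the Leibniz rule,
\[
\frac{1}{16B}Lu=\partial^2\ell_2u+\partial\ell_1u+\ell_0u,\qquad \ell_iu=\sum_{k=0}^2c_{ik}\bar\partial^ku,\qquad c_{22}=1 .
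\]
The smooth functions $c_{ik}$ depend locally on $(B,\mu,\rho)$. For a vector $Z=(Z_1,\dots,Z_4)$ and $i=0,1$, put
\[
\lambda_i(Z)=c_{i2}(Z_3-c_{21}Z_2-c_{20}Z_1)+c_{i1}Z_2+c_{i0}Z_1,
\]
and define the matrix $V$ by
\[
(\mathcal D+V)Z=
\begin{pmatrix}
\bar\partial Z_1-Z_2\\
\bar\partial Z_2+c_{20}Z_1+c_{21}Z_2-Z_3\\
\partial Z_3+\lambda_1(Z)-Z_4\\
\partial Z_4+\lambda_0(Z)
\end{pmatrix}.
\]
The first three components vanish if and only if
\[
Z=\mathcal Zu:=(u,\ \bar\partial u,\ \ell_2u,\ \partial\ell_2u+\ell_1u),\qquad u=Z_1 .
\]
In that case the fourth component equals $Lu/(16B)$. In $2\times2$ blocks,
\[
V=\begin{pmatrix}A&Q\\ \widetilde Q&\widetilde A\end{pmatrix},\qquad Q=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.
\]
Outside $\overline\Omega$, the matrices $V_1$ and $V_2$ are constant and equal, and $\mathcal Z_1=\mathcal Z_2$. Solutions of the systems are smooth in $\Omega'$. By hypothesis, each $H^1$ solution of one system therefore agrees near $\partial\Omega'$ with an $H^1$ solution of the other. Theorem \ref{agtu} gives \eqref{gauge}.

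\emph{Step 2: the gauge is scalar.} The diagonal blocks of \eqref{gauge} read
\[
\bar\partial F=FA_1-A_2F,\qquad \partial\widetilde F=\widetilde F\widetilde A_1-\widetilde A_2\widetilde F .
\]
Hence $F$ and $\widetilde F$ are smooth in $\Omega'$. Let $Y=F-\mathrm{Id}$, extended by zero outside $\Omega'$. It solves the constant coefficient system $\bar\partial Y=YA_1-A_1Y$ in the connected set $\R^2\setminus\overline\Omega$. So it is real analytic there, and it vanishes. The same argument applies to $\widetilde F$. Thus $S=\mathrm{Id}$ in $\Omega'\setminus\overline\Omega$.

The upper right block of \eqref{gauge} is $FQ=Q\widetilde F$, which gives $F_{12}=\widetilde F_{12}=0$. In particular, $g:=F_{11}$ has no zeros. For any smooth $u$, applying \eqref{gauge} to $\mathcal Z_1u$ gives
\[
(\mathcal D+V_2)S\mathcal Z_1u=\Big(0,\,0,\,0,\,\frac{\widetilde F_{22}}{16B_1}L_1u\Big)^{\top}.
\]
The first component of $S\mathcal Z_1u$ is $gu$. By Step 1, $S\mathcal Z_1u=\mathcal Z_2(gu)$, and we obtain the operator identity
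\[
L_2\,g=\tilde g\,L_1,\qquad \tilde g=\widetilde F_{22}B_2/B_1,
\]
where $g=\tilde g=1$ in $\Omega'\setminus\overline\Omega$. Transposing gives $gL_2=L_1\tilde g$. Hence $g\tilde gL_1=gL_2g=L_1g\tilde g$. The third order symbol of $[L_1,g\tilde g]$ is a nonzero multiple of $|\xi|^2\,\xi\cdot\nabla(g\tilde g)$, so $g\tilde g$ is constant and equal to $1$. Therefore
\begin{equation}\label{scalar}
L_1=gL_2\,g .
\end{equation}

\emph{Step 3: the gauge is trivial.} By \eqref{plate}, $L_1x_k=x_kL_11$ for $k=1,2$. In view of \eqref{scalar}, this means $[L_2,x_k]g=0$. In terms of $p=\nabla g$, these two equations are
\[
\nabla(B_2\dv p)+\Delta(B_2\,p)-(\cof\nabla^2\mu_2)\,p=0 .
\]
As $\nabla\dv p=\Delta p$, the principal part is $2B_2\Delta p$, and $|\Delta p|\le C(|p|+|\nabla p|)$. Since $p=0$ in $\Omega'\setminus\overline\Omega$, unique continuation gives $g\equiv1$. Thus $L_1=L_2$. Comparing coefficients, we find $B_1=B_2$, $\rho_1=\rho_2$ and $\nabla^2(\mu_1-\mu_2)=0$. Since $\mu_1=\mu_2$ outside $\Omega$, the proof is complete.
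\end{proof}

In particular, the distinct plates in Section 4 have different Cauchy data. The nonuniqueness there is caused entirely by the restriction to propagating waves. We now show that a clamped cavity makes the missing waves accessible.

\begin{theorem}\label{main}
Suppose that \eqref{data} holds for one wavenumber $\kappa>0$ and that $\Dc_1\neq\emptyset$. Then the two scatterers coincide:
\[
\Dc_1=\Dc_2,\qquad \Df_1=\Df_2,\qquad (B_1,\mu_1,\rho_1)=(B_2,\mu_2,\rho_2).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{cavity}, the cavities and their types agree. So $E$ and $X$ are the same for both scatterers, and by Lemma \ref{trapped} neither has trapped modes. The function $u_1(\cdot,d)-u_2(\cdot,d)\in X_{\rm loc}$ is outgoing, solves $L_0v=0$ in $E$, and has zero far-field pattern. The second part of Lemma \ref{rellich} gives
\[
u_1(\cdot,d)=u_2(\cdot,d)\quad\text{in }E,\qquad\forall\,d\in\mathbb S^1 .
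\]
For any $f\in C_c^\infty(E)$, formula \eqref{recip} now shows that $\mathcal R_1f$ and $\mathcal R_2f$ have the same far-field pattern. Applying the second part of Lemma \ref{rellich} again, we obtain
\begin{equation}\label{near}
\mathcal R_1f=\mathcal R_2f\quad\text{in }E,\qquad\forall\,f\in C_c^\infty(E).
\end{equation}

Choose a bounded smooth domain $\Omega'\supset\overline\Omega$ whose closure is disjoint from $\overline{D_1}$, and let $\chi\in C_c^\infty(\Omega')$ equal $1$ near $\overline\Omega$. Suppose that $L_1u=0$ in $\Omega'$. Then $f=L_1(\chi u)=[L_0,\chi]u$ belongs to $C_c^\infty(E)$, and $\mathcal R_1f=\chi u$. The function
\[
\tilde u=\mathcal R_2f+(1-\chi)u
\]
satisfies $L_2\tilde u=f-f=0$ in $\Omega'$. By \eqref{near}, it equals $u$ in $\Omega'\setminus\overline\Omega$. The same argument applies with the indices interchanged, and Proposition \ref{calderon} completes the proof.
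\end{proof}

Theorem \ref{main} applies, in particular, to the equation $\Delta^2u-\kappa^4nu=0$ with smooth positive $n$. Once an arbitrarily small patch outside $\overline\Omega$ is clamped, the far-field patterns at one wavenumber determine $n$, with no condition on the size or sign of $n-1$. Theorems \ref{invisible} and \ref{duality} show that the conclusion of Theorem \ref{main} is false for scatterers without cavities.

\section{Conclusion}

We have shown that far-field data are strictly weaker than near-field data for inhomogeneous isotropic plates. Inclusions of any shape can be exactly invisible at a prescribed wavenumber, and distinct plates can share their far-field patterns at all wavenumbers. Clamped and free cavities outside the inhomogeneous region are nevertheless always determined. A single clamped cavity among them makes far-field and near-field data equivalent, and the whole scatterer is then determined at one wavenumber.

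Several questions are not settled here. Our invisible inclusions are obtained by letting all three coefficients vary, and we have not proved that invisibility is possible with a constant Poisson ratio. When the stiffness and the Poisson ratio are known constants and there is no cavity, we do not know whether one wavenumber determines the density. It is also natural to ask whether a free cavity can replace the clamped one in Theorem \ref{main}, and whether cavities buried inside the unknown inhomogeneity are determined.

\end{document}
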